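\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fL}{\mathfrak L_1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\numberwithin{equation}{subsection}

\begin{document}
\title{\textsc{A Converse to Umbral Moonshine}}
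\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which optimal mock Jacobi forms of weight one, with arbitrary index, level and anomaly, have algebraic coefficients. The anomaly must have order dividing $24$ and a certain arithmetic group must have genus zero, and the coefficients are then traces of singular moduli. We deduce that only finitely many finite groups have optimal moonshine. Away from the primes $2$ and $3$, the order of such a group divides the order of the corresponding umbral group. The only sporadic groups involved are the Mathieu groups, and the largest simple group with optimal moonshine is $M_{24}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Umbral moonshine \cite{MUM} attaches a finite group $G^X$ to each of the $23$ Niemeier lattices with roots, and a mock Jacobi form of weight one to each element of $G^X$. Gannon \cite{Gan} and Duncan--Griffin--Ono \cite{DGO} proved that these forms are graded traces on $G^X$-modules. In this work we argue in the opposite direction. We start from the modular properties alone, and ask which groups they allow.

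\subsection{Questions}

Every finite group has moonshine of some kind \cite{DGVV}. What sets the umbral forms apart is \emph{optimality}, meaning that their poles are as few and as mild as possible. Cheng--Duncan \cite{CD} classified the optimal forms that can belong to the identity element of a group. They found one for each of $39$ genus zero groups. Of these, $23$ are the umbral examples, and they asked whether the other $16$ also carry moonshine.

Their classification concerns the full modular group. The form attached to an element of order $n$ lives on $\Gamma_0(n)$, usually with a multiplier, and $\Gamma_0(n)$ can have positive genus, as it does for $n=11$.

\begin{quest}\label{q1}
Is there a genus zero property for the forms attached to non-identity elements?
\end{quest}

\begin{quest}\label{q2}
Which finite groups can have optimal moonshine? Could another sporadic group appear, at another index or with other multipliers?
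\end{quest}

We answer Question \ref{q1} for all the multipliers that arise from anomalies of cyclic groups. For Question \ref{q2} we prove finiteness, together with a bound on the group order that is sharp at every prime $p\geq5$.

\subsection{Main Results}\label{sec:res}

Let $m\geq 2$ and $O_m:=\{u \bmod 2m\mid u^2\equiv1\bmod 4m\}$. A \emph{symbol} is a pair $\ell=(m,K)$, where $K<O_m$ and $-1\notin K$. Write $\fL$ for the set of $39$ symbols such that $\Gamma_0(m)+K$ has genus zero \cite[Table 1]{CD}. Set
\[
\cP_\ell:=-2q^{-\frac1{4m}}\sum_{u\in K}(\theta_{m,u}-\theta_{m,-u}).
\]
For $\ell\in\fL$ this is the polar part of the form $\phi^{(\ell)}$ of \cite{CD}.

Let $n\geq1$ and $v\in\ZZ/n\ZZ$. An \emph{optimal family of type $(\ell,n,v)$} is a collection $(\phi_k)_{k \bmod n}$ of mock Jacobi forms of weight $1$ and index $m$, each with polar part $\cP_\ell$, such that for every $\gamma=\sm abcd\in\SL_2(\ZZ)$ we have
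\begin{align}
&\phi_k|\gamma=\ex\left(\frac{vk^2cd}{n^2}\right)\phi_{kd}&&\text{if } n\mid kc,\label{eq:mod}\\
&\phi_k|\gamma\text{ has no polar part}&&\text{if } n\nmid kc.\label{eq:opt}
\end{align}
One should think of $\phi_k$ as the graded trace of $g^k$, for a symmetry $g$ of order $n$. Then (\ref{eq:mod}) is the usual transformation law of orbifold theory, with \emph{anomaly} $v\in H^3(\ZZ/n\ZZ,\CC^\times)$ (cf.\ \cite{GPRV}). We write $h:=n/(n,v)$ for the order of the anomaly.

Let $C_k(D,r)$ be the Fourier coefficients of $\phi_k$. Call $D<0$ \emph{generic} if some prime not dividing $2mn$ divides $D$ to an odd power. Optimal families of every type exist, and their generic coefficients depend only on the type (Lemmas \ref{lem:rigid} and \ref{lem:weil}).

The genus zero property involves a group of automorphisms of a lattice of binary quadratic forms. Define
\begin{equation}\label{eq:L}
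L=L(m,n,v):=\left\{\left[mni,\,B,\,j+\tfrac{vi}{n}\right]\;\middle|\; i,j,B\in\ZZ\right\}.
\end{equation}
Let $\cG$ be the set of $[A,B,C]\in L$ of discriminant $1$ such that $B \bmod 2m$ lies in $K$. Let $\Gamma(\ell,n,v)$ be the subgroup of $\PSL_2(\RR)$ that preserves $L$ and $\cG$. For $n=1$ this is $\Gamma_0(m)+K$.

\begin{thm}\label{thm:one}
For an optimal family of type $(\ell,n,v)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The $C_k(D,r)$ are algebraic for all $k$, all $r$ and all generic $D$.
\item[(ii)] Every $\phi_k$ is a mock Jacobi theta function.
\item[(iii)] The order $h$ of the anomaly divides $24$, and $\Gamma(\ell,n,v)$ has genus zero.
\end{enumerate}
These conditions imply that $\ell\in\fL$ and $mn\leq1872$.
\end{thm}

Now let $G$ be a finite group, and let $(\phi_g)_{g\in G}$ be series whose Fourier coefficients $g\mapsto C_g(D,r)$ are virtual characters of $G$. We say that this is \emph{optimal moonshine} for $G$ with symbol $\ell$ if, for each $g\in G$ of order $n$, the $\phi_{g^k}$ form an optimal family of type $(\ell,n,v)$ for some $v$. Nothing is assumed about shadows or signs, and no compatibility between the anomalies of different elements is imposed. Mathieu moonshine is an example \cite{CD12}.

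If the condition holds for the $g$ of order coprime to $6$, we say that the moonshine is \emph{optimal away from $6$}. All $23$ cases of umbral moonshine are optimal away from $6$ \cite{MUM,CDH18}. Define $N(\ell)$ by
\[
\begin{array}{c|cccccc}
\ell&2&3&4&5&6+3&\text{all others}\\\hline
N(\ell)&5\cdot7\cdot11\cdot23&5\cdot11&7&5&5&1
\end{array}
\]

\begin{thm}\label{thm:two}
Let $G$ be a finite group.
\begin{enumerate}
\item[(a)] Suppose that $G$ has moonshine with symbol $\ell$ that is optimal away from $6$. Then $\ell\in\fL$, and the part of $|G|$ coprime to $6$ divides $N(\ell)$. In particular, any sporadic simple subquotient of $G$ is a Mathieu group.
\item[(b)] Up to isomorphism there are only finitely many pairs $(\ell,G)$ such that $G$ has optimal moonshine with symbol $\ell$.
\item[(c)] If $G$ is simple and has optimal moonshine, then $G\simeq M_{24}$ or $|G|<|M_{24}|$.
\end{enumerate}
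\end{thm}

Part (c) uses the classification of finite simple groups.

The closest earlier result is that of \cite{CD}, which is essentially the case $n=1$ of Theorem \ref{thm:one}. Optimality was proposed as a substitute for the genus zero property in \cite{CD12}, following work in weight zero by Duncan--Frenkel \cite{DF}. The condition $h\mid24$ is familiar from monstrous moonshine \cite{CN}. Here it is a conclusion and not a hypothesis. Related classification problems are treated for K3 twining genera in \cite{CHVZ}, and for groups of prime order in weight $\frac32$ in \cite{CDM}.

\subsection{Methods}

We assemble an optimal family into one harmonic Maass form for a ternary lattice. Its polar part then corresponds to a chain of geodesics joining cusps. If the shadow is of theta type, the Shintani lift shows that this chain has no periods, and Abel's theorem produces a modular unit. The use of Abel's theorem comes from \cite{CD}.

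For a general anomaly the chain has several components, so the unit need not have degree one. We show that a product of its conjugates is a fractional power of an eta product. Boundedness of denominators then forces $h\mid24$, and in that case the chain is a single geodesic. To obtain (ii) from (i) we transfer the family to the full modular group, in a way that keeps control of the coefficients prime to the level. We then apply theorems of Bruinier--Ono and Bump--Friedberg--Hoffstein, as in \cite{CD}.

\subsection{Moonshine}

The umbral groups at $\ell=2,3,4,5$ and $6+3$ are $M_{24}$, $2.M_{12}$, $2.\mathrm{AGL}_3(2)$, $\GL_2(5)/2$ and $3.S_6$. The other eighteen have no prime divisor greater than $3$. So in all $23$ cases $N(\ell)$ is exactly the part of $|G^X|$ coprime to $6$. Thus Theorem \ref{thm:two}(a) is sharp, and it recovers these numbers from optimality without reference to the Niemeier lattices. At the $16$ symbols with no Niemeier lattice it shows that any group with optimal moonshine is a $\{2,3\}$-group, and hence solvable.

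We do not determine the possible Sylow $2$- and $3$-subgroups, and we construct no new modules. Also, some umbral series for elements of order divisible by $2$ or $3$ have multipliers that are not of the form (\ref{eq:mod}). These are not covered by Theorem \ref{thm:one}, or by parts (b) and (c) of Theorem \ref{thm:two}.

\subsection{Singular Moduli}

The genus zero groups also give a uniform construction of the forms. Let $L_{D,r}$ be the set of $[A,B,C]\in L$ with discriminant $D$ and $B\equiv r\bmod 2m$. Let $\Gamma^\circ$ be the subgroup of $\Gamma(\ell,n,v)$ that preserves $B \bmod 2m$, and let $\Gamma^\circ_X$ be the stabilizer of $X$ in it.

\begin{thm}\label{thm:three}
Suppose that $h\mid24$ and that $\Gamma(\ell,n,v)$ has genus zero. Let $T=q^{-1}+O(1)$ be a principal modulus for this group. Then for generic $D$ we have
\[
C_1(D,r)=\frac2{\sqrt D}\sum_{X=[A,B,C]\in L_{D,r}/\Gamma^\circ}\frac{\sgn(A)\,T(\tau_X)}{\#\Gamma^\circ_X}.
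\]
\end{thm}

For example, take $\ell=2$ and $n=1$. Then $T=\eta(\tau)^{24}/\eta(2\tau)^{24}$ takes the value $\frac12(-47+45\sqrt{-7})$ at $\frac14(-1+\sqrt{-7})$, and we obtain the first coefficient $90$ of Mathieu moonshine. Formulas of this kind go back to Zagier \cite{Zag}. For identity elements in umbral moonshine see \cite{ORT,CD,Dun}, and for Ramanujan's functions see \cite{BS}. What is added here is that the lattice (\ref{eq:L}) accounts for the level and the anomaly.

\subsection{Overview}

Notation is collected in \S\ref{sec:notn}. In \S\ref{sec:mock} we state the results we use from the literature and draw two consequences. Theorems \ref{thm:one} and \ref{thm:three} are proved in \S\ref{sec:fam}, and Theorem \ref{thm:two} is proved in \S\ref{sec:grp}.

\section{Notation Guide}\label{sec:notn}

\begin{description}
\item[$\ex(x)$, $q$, $y$] We set $\ex(x):=e^{2\pi ix}$, $q:=\ex(\tau)$ and $y:=\ex(z)$. For $D<0$ we set $\sqrt D:=i\sqrt{|D|}$.
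\item[$\theta_{m,r}$] The series $\sum_{s\equiv r\bmod 2m}q^{s^2/4m}y^s$.
\item[$C_\phi(D,r)$] The coefficient of $q^{(r^2-D)/4m}y^r$ in a form $\phi$ of index $m$.
\item[$m+e,e',\dots$] The symbol $(m,K)$ where $K$ consists of $1$ and the elements of $O_m$ that correspond to the Atkin--Lehner involutions $W_e,W_{e'},\dots$, as in \cite{CD}.
\item[$\ell\langle e\rangle$] The symbol $(me,K')$, where $\ell=(m,K)$ and $K'$ is the preimage of $K$ under the surjection $O_{me}\to O_m$.
\item[$T^{(\ell)}$] For $\ell\in\fL$, the eta product of \cite[Table 1]{CD}. It is a principal modulus for $\Gamma_0(m)+K$, with its pole at $\infty$ and its zero at $0$.
\item[{$[A,B,C]$}] The real binary quadratic form $Ax_1^2+Bx_1x_2+Cx_2^2$. The group $\PSL_2(\RR)$ acts on the right by substitution, $X\mapsto X|\gamma$. We set $X_0:=[0,1,0]$.
\item[$\langle X,X'\rangle$] The invariant pairing $BB'-2AC'-2A'C$, so that $\langle X,X\rangle=\disc X$.
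\item[$\tau_X$] The root of $A\tau^2+B\tau+C$ in the upper half-plane $\HH$, when $\disc X<0$.
\item[$c_X$] The geodesic joining the roots of $X$, when $\disc X>0$. It is oriented equivariantly, so that it runs from $-C/B$ to $\infty$ when $A=0$ and $B>0$.
\end{description}

\section{Mock Jacobi Forms}\label{sec:mock}

\subsection{Harmonic Maass Forms}

All harmonic Maass forms here have weight $\frac12$, congruence level and cuspidal shadow. A \emph{mock Jacobi form} of weight $1$ and index $m$ is a sum $\phi=\sum_{r\bmod 2m}H_r\theta_{m,r}$, where each $H_r$ is the holomorphic part of a harmonic Maass form. The group $\SL_2(\ZZ)$ acts on completions by the slash operator of weight $1$ and index $m$, and $\phi|\gamma$ denotes the holomorphic part of the result. The \emph{polar part} of $\phi$ is obtained by keeping the negative powers of $q$ in the $H_r$.

The unary theta series of weight $\frac32$ span a space of cusp forms. This space and its orthogonal complement are both stable under translation by $\GL_2^+(\QQ)$. So every cusp form $\sigma$ of weight $\frac32$, scalar or vector-valued, splits equivariantly as $\sigma^\theta+\sigma^\perp$. A form has \emph{theta type} if its shadow satisfies $\sigma^\perp=0$. A \emph{mock Jacobi theta function} is a mock Jacobi form of theta type.

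Fix $m$, and give the rational binary forms the quadratic form $-\disc/4m$, which has signature $(1,2)$. Let $M$ be an even lattice in this space. Let $M'$ be its dual, and let $\fe_\mu$, for $\mu\in M'/M$, be the standard basis of its Weil representation. If $F$ is a harmonic Maass form for this representation, let $c_F(D,\mu)$ be the coefficient of $q^{-D/4m}\fe_\mu$ in its holomorphic part. If $\sigma$ is a cusp form of weight $\frac32$ for the dual representation, let $c_\sigma(D,\mu)$ be the coefficient of $q^{D/4m}\fe_\mu$.

\begin{thm}[{Bruinier--Funke \cite[Propositions 3.5 and 3.11]{BF}}]\label{thm:BF}
The Petersson product of $\sigma$ with the shadow of $F$ is $\sum_\mu\sum_{D>0}c_F(D,\mu)c_\sigma(D,\mu)$. Every polar part with admissible exponents that is odd under $\mu\mapsto-\mu$ is attained by some $F$.
\end{thm}

The pairing formula holds equally for congruence subgroups, with a sum over the cusps.

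\begin{lem}\label{lem:rigid}
Let $\phi$ have index $m$ and be invariant under $\Gamma_1(n^2)$. Suppose that no $\phi|\gamma$ has a polar part. Then $\phi$ is a holomorphic Jacobi form, and $C_\phi(D,r)=0$ for generic $D$.
\end{lem}

\begin{proof}
By the pairing formula the shadow is orthogonal to itself, so it vanishes. The $H_r(4m\tau)$ are then holomorphic modular forms of weight $\frac12$, of level dividing a power of $2mn$. By Serre--Stark \cite{SS} they are supported on exponents $tk^2$, where $t$ divides the level.
\end{proof}

\subsection{Theta Lifts}

Let $\Delta$ be the image in $\PSL_2(\ZZ)$ of a principal congruence subgroup of level at least $3$ that preserves $M$ and acts trivially on $M'/M$. Write $M_{D,\mu}$ for the set of forms of discriminant $D$ in $\mu+M$.

\begin{thm}[Shintani \cite{Shi}, Waldspurger \cite{Wal}]\label{thm:Sh}
For $f\in S_2(\Delta)$ there is a cusp form $\sigma$ of weight $\frac32$ for the dual Weil representation such that
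\[
c_\sigma(D,\mu)=\sum_{X\in M_{D,\mu}/\Delta}\int_{c_X}f(\tau)\,{\rm d}\tau .
\]
It is orthogonal to the unary theta series.
\end{thm}

Let $T$ be a modular function for $\Delta$ that is holomorphic on $\HH$, and suppose that $\disc X$ is a positive square. Choose $\gamma\in\PSL_2(\RR)$ such that $X|\gamma=[0,B,C]$ with $B>0$. Write $T(\gamma\tau)=\sum_w a(w)\ex(w\tau)$ and set
\[
T[X]:=\sum_{w<0}a(w)\ex(-wC/B).
\]
This does not depend on $\gamma$. The next result is the weight $0$ case of the Millson lift, rescaled by a constant.

\begin{thm}[{Alfes-Neumann--Schwagenscheidt \cite[Theorem 5.1]{AS}}]\label{thm:Mi}
There is a harmonic Maass form $I(T)$ for $M$, of theta type, whose coefficients for $D\neq0$ are
\[
c_{I(T)}(D,\mu)=\frac1{\sqrt D}\sum_{X\in M_{D,\mu}/\Delta}
\begin{cases}
\sgn(A)\,T(\tau_X)&\text{if $D<0$,}\\
T[-X]-T[X]&\text{if $D$ is a positive square,}\\
0&\text{otherwise.}
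\end{cases}
\]
\end{thm}

\subsection{Transcendence}

In this subsection all forms are invariant under $\SL_2(\ZZ)$, and shadows are regarded as skew-holomorphic Jacobi cusp forms of weight $2$. We use the following facts, for which see \cite[\S\S3.3, 3.4, 4.2, 4.4]{CD}.

The forms orthogonal to the theta series are spanned by the $\sigma_f|U_dV_l$. Here $f$ is a newform of weight $2$, root number $+1$ and level $m'$, the corresponding Jacobi newform is $\sigma_f$, and $m=m'd^2l$. The forms of theta type have Eisenstein Hecke eigenvalues. The operators $U_d$ and $V_l$, and the Hecke operators, act on completions and commute with the shadow map up to non-zero scalars.

There are no non-zero holomorphic Jacobi forms of weight $1$. The spaces of weakly holomorphic forms and of cusp forms have bases with rational coefficients \cite{McG}. Hence a weakly holomorphic Jacobi form of weight $1$ with algebraic polar part has algebraic coefficients.

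\begin{thm}[{Bruinier--Ono \cite[\S7]{BO}, Bump--Friedberg--Hoffstein \cite{BFH}}]\label{thm:BO}
Let $f$ be as above. There is a mock Jacobi form $\Phi_f$ of index $m'$, with algebraic polar part and with shadow a non-zero multiple of $\sigma_f$, that has the following property. If $D\equiv r^2\bmod 4m'$ is a negative fundamental discriminant coprime to $2m'$, then $C_{\Phi_f}(D,r)$ is algebraic if and only if $L'(f\otimes D,1)=0$. There are such $D$ with $L'(f\otimes D,1)\neq0$ for which any prescribed finite set of primes splits in $\QQ(\sqrt D)$.
\end{thm}

\begin{lem}\label{lem:levelone}
Let $\Phi$ have index $m$, algebraic polar part and shadow $\sigma$. Suppose that $C_\Phi(D,r)$ is algebraic for all negative $D$ coprime to $2m$. Then the coefficients of $\sigma^\perp$ at discriminant $1$ vanish.
\end{lem}

\begin{proof}
The hypotheses are preserved by the Hecke operators at primes not dividing $2m$. For each $f$, some polynomial in these operators with algebraic coefficients projects shadows onto the $f$-eigenspace. So we may assume that $\sigma$ lies in this eigenspace.

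There are then constants $c_d$ such that $\Phi-\sum_{d^2l=m/m'} c_d\,\Phi_f|U_dV_l$ is weakly holomorphic. By Theorem \ref{thm:BF} this is a system of linear conditions on the $c_d$ with algebraic coefficients, so we may take the $c_d$ to be algebraic. The difference then has algebraic coefficients.

For $D$ coprime to $2m$ the terms with $d>1$ do not contribute, and $C_{\Phi_f|V_l}(D,r)=C_{\Phi_f}(D,r)$. So $c_1C_{\Phi_f}(D,r)$ is algebraic for all such $D<0$ with $D\equiv r^2\bmod 4m$. Theorem \ref{thm:BO} gives $c_1=0$. Finally, a form in the image of $U_d$ with $d>1$ has no terms of discriminant $1$.
\end{proof}

\section{Optimal Families}\label{sec:fam}

Fix a type $(\ell,n,v)$. Let $L$ and $\cG$ be as in \S\ref{sec:res}, and set $\Gamma:=\Gamma(\ell,n,v)$.

\subsection{The Weil Representation}

Let $M$ be the sublattice of $L$ where $2m\mid B$, and let $\Lambda$ be the sublattice where $B=0$. Then $M$ is even, and it is the orthogonal sum of $\ZZ[0,2m,0]$ and $\Lambda$. In the coordinates of (\ref{eq:L}) the quadratic form on $\Lambda$ is $nij+vi^2$. The dual $M'$ consists of the $[mt,r,C]$ such that $t$, $r$ and $nC+vt/n$ are integers.

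Let $\rho$ be the Weil representation of $\SL_2(\ZZ)$ on $\CC[\Lambda'/\Lambda]$. Write $(\cdot\,,\cdot)$ for its Hermitian product, which is antilinear in the second slot. A harmonic Maass form $F$ for $M$ is the same thing as a $\CC[\Lambda'/\Lambda]$-valued mock Jacobi form
\[
\mathbf F=\sum_{r,\mu}F_{[0,r,0]+\mu}\,\theta_{m,r}\,\fe_\mu\qquad\text{such that}\qquad\mathbf F|\gamma=\rho(\gamma)\mathbf F .
\]
For $s,t\in\ZZ$ define
\[
w(s,t):=\sum_{C}\ex(sC)\,\fe_{[mt,0,C]},
\]
where $C$ runs over the $n$ classes modulo $1$ such that $nC+vt/n\in\ZZ$. Regarding $(s,t)$ as a column vector, we claim that
\begin{equation}\label{eq:w}
\rho(\gamma)w(s,t)=w(\gamma(s,t)),\qquad w(s,nt)=\ex\left(\frac{vst}n\right)w(s,0).
\end{equation}
Indeed, $\rho\sm1101$ multiplies $\fe_{[mt,0,C]}$ by $\ex(tC)$. Also $\rho\sm0{-1}10$ maps $w(s,t)$ to
\[
\frac1n\sum_{t'\bmod n}\sum_{C,C'}\ex(sC-t'C-tC')\,\fe_{[mt',0,C']}=w(-t,s),
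\]
because the sum over $C$ vanishes unless $t'\equiv s\bmod n$. The second identity holds because $[mnt,0,C]\equiv[0,0,C-vt/n]$ modulo $\Lambda$. As $(s,t)$ runs over representatives modulo $n$, the $w(s,t)$ form an orthogonal basis.

\begin{lem}\label{lem:weil}
The rule $\phi_k=(\mathbf F,w(k,0))$ defines a bijection between the optimal families of type $(\ell,n,v)$ and the harmonic Maass forms $F$ for $M$ such that $\mathbf F$ has polar part $\cP_\ell\,\fe_0$. We have $\sum_k\phi_k=n(\mathbf F,\fe_0)$, and $F$ has theta type if and only if all the $\phi_k$ do.
\end{lem}

\begin{proof}
Given $F$, the identities (\ref{eq:w}) give $\phi_k|\gamma=(\mathbf F,w(kd,-kc))$. Both (\ref{eq:mod}) and (\ref{eq:opt}) follow.

Conversely, every vector in $\ZZ^2$ has the form $\gamma^{-1}(k,0)$. Given a family, define $\mathbf F$ by
\[
(\mathbf F,w(\gamma^{-1}(k,0))):=\phi_k|\gamma.
\]
To check consistency, suppose that $\gamma^{-1}(k,0)\equiv\gamma'^{-1}(k',0)\bmod n$, and write $\gamma\gamma'^{-1}=\sm abcd$. Then $n\mid kc$ and $k'\equiv kd\bmod n$. Set $\epsilon:=\ex(vk^2cd/n^2)$. We have $\phi_k|\gamma=\epsilon\,\phi_{k'}|\gamma'$ by (\ref{eq:mod}), and $w(\gamma^{-1}(k,0))=\bar\epsilon\,w(\gamma'^{-1}(k',0))$ by (\ref{eq:w}). So $\mathbf F$ is well defined. It transforms under $\rho$ by (\ref{eq:w}), and its polar part is $\cP_\ell\,\fe_0$ by (\ref{eq:opt}). The last two claims follow from the definitions.
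\end{proof}

Let $F$ be as in the lemma. A cusp form $\sigma$ of weight $\frac32$ is odd under $\mu\mapsto-\mu$, so by Theorem \ref{thm:BF} its product with the shadow of $F$ is
\begin{equation}\label{eq:pair}
-4\sum_{u\in K}c_\sigma(1,[0,u,0]).
\end{equation}

\subsection{Geodesics}\label{sec:geo}

For $X,X'\in L$ with middle coefficients $B,B'$ we have
\begin{equation}\label{eq:cong}
\langle X,X'\rangle\equiv BB'\bmod 2m,\qquad \disc X\equiv B^2\bmod 4m.
\end{equation}
So $M$ is the radical of $L$ modulo $2m$. If $\gamma\in\PSL_2(\RR)$ preserves $L$, it acts on $L/M\simeq\ZZ/2m\ZZ$ as multiplication by an element $u_\gamma\in O_m$, namely the middle coefficient of $X_0|\gamma$. The group $\Gamma$ consists of those $\gamma$ with $u_\gamma\in K$. It is discrete and contains a principal congruence subgroup, and we take $\Delta<\Gamma$. Directly from (\ref{eq:L}) we see that
\begin{equation}\label{eq:shift}
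\text{the types $(\ell,en,ev)$ and $(\ell\langle e\rangle,n,v)$ have the same $L$, $\cG$ and $\Gamma$.}
\end{equation}

\begin{lem}\label{lem:geo}
Let $X\in\cG$, and let $P$ be an endpoint of $c_X$. Then $P$ is a cusp. The geodesics of $\cG$ with endpoint $P$ are either all directed towards $P$ or all directed away from it, and the stabilizer of $P$ in $\Gamma$ permutes them simply transitively. If $h\mid24$ then $\Gamma$ is transitive on $\cG$.
\end{lem}

\begin{proof}
Since $\langle X,X\rangle=1$ we have $L=\ZZ X\oplus\Lambda_X$, where $\Lambda_X:=L\cap X^\perp$. By (\ref{eq:cong}) the form $-\disc/4m$ is integral on $\Lambda_X$. Comparing determinants with the case $X=X_0$, we find that it has discriminant $n^2$. So its two isotropic lines, which correspond to the endpoints of $c_X$, are rational.

Take the primitive positive semidefinite vector on the line that corresponds to $P$. Extend it to a basis of $\Lambda_X$ in which the form is $nij+v'i^2$, for some $v'\in\ZZ$. We obtain an isometry $L\to L(m,n,v')$ that sends this vector to $[0,0,1]$ and $X$ to $\pm X_0$. For one choice of the sign it has determinant $1$, and it is then induced by some $\gamma\in\PSL_2(\RR)$ with $\gamma\infty=P$.

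The elements of $\PSL_2(\RR)$ that fix $\infty$ and preserve $L(m,n,v')$ are the integer translations, and these preserve $B\bmod 2m$. The vectors of discriminant $1$ in $L(m,n,v')$ with an endpoint at $\infty$ are the $\pm[0,1,j]$ for $j\in\ZZ$. Since $\cG$ and $-\cG$ are disjoint, the claims about $P$ follow.

Now suppose that $h\mid24$, and take $P$ to be the terminal point, so that $X|\gamma=X_0$. It suffices to show that $v'\equiv v\bmod n$. Let $p$ be a prime and let $B$ be the middle coefficient of $X$. Choose $\epsilon=\pm1$ so that $1+\epsilon B$ divides $2$ in $\ZZ_p$, and set $R:=X_0+\epsilon X$. The reflection in $R$ is
\[
Y\mapsto Y-\frac{\langle Y,R\rangle}{1+\epsilon B}R.
\]
It preserves $L\otimes\ZZ_p$ by (\ref{eq:cong}), and it maps $X_0$ to $-\epsilon X$. So $nij+vi^2$ and $nij+v'i^2$ are equivalent over every $\ZZ_p$.

These two forms therefore have the same content $e=(n,v)$, and $v'/e$ is $v/e$ times the square of a unit modulo $h$. Every unit modulo a divisor of $24$ has square $1$. Hence $v'\equiv v\bmod n$.
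\end{proof}

In particular $\Gamma$ acts freely on $\cG$, with finitely many orbits. The endpoints of a set of orbit representatives are pairwise inequivalent cusps. For $n=1$ the subgroup $\Gamma_0(m)+K$ is already transitive on $\cG$ by \cite[\S I.1]{GKZ}, so $\Gamma(\ell,1,0)=\Gamma_0(m)+K$.

Say that the type $(\ell,n,v)$ is \emph{null} if
\[
\sum_{X\in\cG/\Gamma}\int_{c_X}f(\tau)\,{\rm d}\tau=0\qquad\text{for all }f\in S_2(\Gamma).
\]

\begin{lem}\label{lem:abel}
If the type is null, there is a modular function $U$ for $\Gamma$ with simple poles at the terminal points of the geodesics of $\cG$, simple zeros at their initial points, and no other zeros or poles. If $h\mid 24$, the type is null if and only if $\Gamma$ has genus zero.
\end{lem}

\begin{proof}
The first claim is Abel's theorem. If $h\mid24$ then there is just one geodesic modulo $\Gamma$, so $U$ has degree $1$. Conversely, $S_2(\Gamma)=0$ when $\Gamma$ has genus zero.
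\end{proof}

\begin{prop}\label{prop:null}
If an optimal family consists of mock Jacobi theta functions then its type is null.
\end{prop}

\begin{proof}
Let $f\in S_2(\Gamma)$, and let $\sigma$ be its lift under Theorem \ref{thm:Sh}. Then $\sigma$ is orthogonal to the shadow of $F$, so (\ref{eq:pair}) vanishes. The sum in (\ref{eq:pair}) equals
\[
\sum_{X\in\cG/\Delta}\int_{c_X}f\,{\rm d}\tau=[\Gamma:\Delta]\sum_{X\in\cG/\Gamma}\int_{c_X}f\,{\rm d}\tau.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:descent}
Suppose that $h\mid24$ and that $\Gamma(\ell,n,v)$ has genus zero. Then $\Gamma(\ell,n',v)$ has genus zero for every $n'\mid n$.
\end{lem}

\begin{proof}
Write $n=kn'$ and $L^+:=L+\ZZ[0,0,1/k]$. The map $[A,B,C]\mapsto[A/k,B,kC]$ identifies $L^+$ with $L(m,n',v)$. Let $\cG^+\supset\cG$ and $\Gamma^+$ be the corresponding set and group. The order of $v$ modulo $n'$ divides $24$, so $\Gamma^+$ is transitive on $\cG^+$.

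Suppose that $\Gamma^+$ has positive genus. By Lemma \ref{lem:abel} some $f\in S_2(\Gamma^+)$ has non-zero integral along $c_{X_0}$. It has the same integral along every geodesic of $\cG^+$. So the trace of $f$ from $\Gamma\cap\Gamma^+$ to $\Gamma$ also has non-zero integral along $c_{X_0}$. This contradicts $S_2(\Gamma)=0$.
\end{proof}

\subsection{Anomalies}

The next result is the source of the number $24$.

\begin{prop}\label{prop:24}
Let $\ell\in\fL$. Let $h$ be $9$, $16$ or a prime greater than $3$, and let $v$ be coprime to $h$. Then the type $(\ell,h,v)$ is not null.
\end{prop}

\begin{proof}
Suppose that it is null, and let $p$ be the prime dividing $h$. Write $L_*$, $\cG_*$ and $\Gamma_*$ for the objects of type $(\ell,1,0)$, and set $T:=T^{(\ell)}$. Thus $L_*$ consists of the $[mA,B,C]$ with $A,B,C\in\ZZ$.

Consider linear forms $\lambda=\alpha A+\beta B+\delta C$ on $L_*$ with values in $\ZZ/h\ZZ$. The group $\Gamma_*$ acts on them and preserves the dual quadratic form
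\[
\nu(\lambda):=m\beta^2-\alpha\delta .
\]
The map $[A,B,C]\mapsto[A/h,B,hC]$ identifies $L(m,h,v)$ with the kernel of $\lambda_0:=C-vA$, and $\nu(\lambda_0)=v$. Let $\mathcal O$ be the $\Gamma_*$-orbit of $\lambda_0$. For each $\lambda\in\mathcal O$, Lemma \ref{lem:abel} gives a function $U_\lambda$ of congruence level attached to the geodesics of $\cG_*\cap\ker\lambda$. These functions are permuted by $\Gamma_*$, up to scalars. They have no zeros or poles outside the $\Gamma_*$-orbits of $\infty$ and $0$.

The geodesics of $\cG_*\cap\ker\lambda$ with an endpoint at $\infty$ come from the $[0,1,C]$ such that $\beta+\delta C\equiv0\bmod h$. If $p\nmid\delta$ these are spaced $h$ apart, so by Lemma \ref{lem:geo} the order of $U_\lambda$ at $\infty$ is $1/h$ times that of $T$. If $p\mid\delta$ then $\beta$ is a unit, because $\nu(\lambda)$ is. In that case there are no such geodesics, and the order is $0$. The same statements hold at the cusp $0$, with $[mA,1,0]$ in place of $[0,1,C]$ and $\alpha$ in place of $\delta$.

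We next choose a subset $\Xi\subset\mathcal O$ and an integer $\kappa$ with the following property. In every $\Gamma_*$-translate of $\Xi$, exactly $\kappa$ elements have $p\nmid\delta$, and exactly $\kappa$ have $p\nmid\alpha$.
\begin{itemize}
\item Suppose that $p\mid m$, or that $p$ is odd and $mv$ is not a square modulo $p$. Then $\nu(\lambda)=v$ forces $p\nmid\alpha\delta$. Take $\Xi=\{\lambda_0\}$ and $\kappa=1$.

\item Suppose that $p$ is odd and $mv$ is a non-zero square modulo $p$. The group $\Gamma_0(m)$ maps onto $\SL_2(\FF_p)$, which is transitive on the solutions of $\nu\equiv v\bmod p$. Choose a plane over $\FF_p$ on which $\nu$ is anisotropic. It contains $p+1$ solutions, and we let $\Xi$ consist of one lift of each to $\mathcal O$. Any anisotropic plane meets the degenerate plane $\delta=0$ in a line. On this line $\nu=m\beta^2$ is not identically zero, so it contains exactly two solutions. The same holds for $\alpha=0$. So $\kappa=p-1$.

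\item Suppose that $p=2$ and $m$ is odd. The solutions of $\nu\equiv1\bmod2$ are $B$, $A+B$, $B+C$ and $A+C$. The first is fixed by $\Gamma_*$. The other three form one orbit, as we see by applying $\sm1101$ and $\sm10m1$ to $\lambda_0\equiv A+C$. Let $\Xi$ consist of one lift of each of these three. Then $\kappa=2$.
\end{itemize}

The function $T^{-\kappa}\prod_{\lambda\in\Xi}U_\lambda^h$ now has no zeros or poles, so it is constant. Therefore $T^{\kappa/h}$ is a modular function of congruence level. It is holomorphic on $\HH$ and has rational coefficients, so its denominators are bounded. Since $qT\in1+q\ZZ[[q]]$, Gauss's lemma gives
\[
(qT)^{\kappa/h}\in\ZZ_p[[q]].
\]
The coefficient of $q$ here is $-\kappa d_1/h$, where $d_1$ is the exponent of $\eta(\tau)$ in $T$. By \cite[Table 1]{CD} we have $d_1\in\{1,2,3,4,5,6,8,12,24\}$, and $8\nmid d_1$ when $m$ is odd. So this coefficient is $p$-integral only if $h=d_1=5$, which happens only for $\ell=6$. In that case $qT=(1-q)^5(1-q^2)^4(1+O(q^3))$ and $5\nmid\kappa$, so the coefficient of $q^2$ is not $5$-integral. This is a contradiction.
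\end{proof}

\subsection{Principal Moduli}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We compute the polar part of $I(T)$. For $X\in M'$ we have $T[X]=0$ unless $c_X$ ends at a cusp in $\Gamma\infty$. In that case $X=Y|\gamma$ for a unique $\gamma\in\Gamma$ and a unique $Y=[0,B,C]$ such that $B>0$, $C\in\frac1n\ZZ$ and $0\leq C<B$. We then have $T[X]=\ex(C/B)$.

Changing $C$ by an integer does not change the class of $Y$ modulo $M$, so the terms with $B>1$ cancel. Hence $I(T)$ has the same polar part as $\sum_{\gamma\in\Gamma/\Delta}E^\gamma$. Here $\Gamma$ acts by permuting the $\fe_\mu$, and $E$ is a harmonic Maass form for $M$ such that $\mathbf E$ has polar part
\[
-q^{-\frac1{4m}}\bigl(\theta_{m,1}\,w(1,0)-\theta_{m,-1}\,w(-1,0)\bigr).
\]

The map $\gamma\mapsto u_\gamma$ sends $\Gamma$ onto $K$. Indeed, any $u\in K$ lifts to some $B\in O_{mn^2}$, the form $[mn^2,B,(B^2-1)/4mn^2]$ lies in $\cG$, and $\Gamma$ is transitive on $\cG$. The kernel of this map is $\Gamma^\circ$. So the two forms
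\[
\psi:=\frac2{[\Gamma^\circ:\Delta]}\sum_rI(T)_{[0,r,0]}\,\theta_{m,r}
\qquad\text{and}\qquad
2\sum_{u\in K}\sum_rE_{[0,r,0]}\,\theta_{m,ur}
\]
have the same polar parts at all cusps.

The substitution $\theta_{m,r}\mapsto\theta_{m,ur}$ commutes with the slash operator. So by (\ref{eq:w}) the polar part of $\psi|\sm abcd$ is
\[
-2q^{-\frac1{4m}}\sum_{u\in K}\bigl(\theta_{m,u}\,(w(a,c),\fe_0)-\theta_{m,-u}\,(w(-a,-c),\fe_0)\bigr).
\]
This is $0$ if $n\nmid c$, and it is $\ex(vac/n^2)\cP_\ell$ if $n\mid c$. In the second case $ad\equiv1\bmod h$. Since $h\mid 24$ this gives $a\equiv d\bmod h$, and so $\ex(vac/n^2)=\ex(vcd/n^2)$.

Thus $\psi$ and $\phi_1$ have the same polar parts at all cusps. Both are invariant under $\Gamma_1(n^2)$. By Lemma \ref{lem:rigid} they have the same shadow and the same generic coefficients. Since $M_{D,[0,r,0]}=L_{D,r}$, the formula follows from Theorem \ref{thm:Mi}.
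\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $n=kn'$ then $(\phi_{kj})_{j\bmod n'}$ is an optimal family of type $(\ell,n',v)$. We call it the subfamily of level $n'$.

\emph{(i) implies (ii).} Set $N:=n^2$ and $\psi:=(\mathbf F,\fe_0)=\frac1n\sum_k\phi_k$. Then $\psi$ is invariant under $\Gamma_0(N)$. So $\psi(\tau/N,z)$ has index $mN$, and it is invariant under the group $\Gamma^0(N)$ of matrices with upper right entry divisible by $N$. Define
\[
\Phi:=\sum_{\gamma\in\Gamma^0(N)\backslash\SL_2(\ZZ)}\psi(\tau/N,z)\big|\gamma .
\]
Write $\sm100N\gamma=\gamma'\sm ab0d$ with $\gamma'\in\SL_2(\ZZ)$, $a>0$ and $ad=N$. The term of $\gamma$ is then
\[
a\,(\psi|\gamma')\left(\frac{a\tau+b}d,\,az\right).
\]
This shows that $\Phi$ has algebraic polar part. It also shows that the term of $\gamma$ involves only powers of $y^a$.

Here $a$ is the greatest common divisor of $N$ and the upper left entry of $\gamma$. So the cosets with $a=1$ are represented by the $\sm1b01$ for $b\bmod N$. We conclude that
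\begin{equation}\label{eq:transfer}
C_\Phi(D,r)=N\,C_\psi(D,r)\qquad\text{if $(r,n)=1$ and $D\equiv r^2\bmod 4mN$.}
\end{equation}
A negative $D\equiv r^2\bmod 4$ that is coprime to $2mn$ is generic, because $-D\equiv3\bmod4$ is not a square. So Lemma \ref{lem:levelone} applies to $\Phi$.

The identity (\ref{eq:transfer}) holds equally for the coefficients of the non-holomorphic parts. The map $\psi\mapsto\Phi$ is built from translations by $\GL_2^+(\QQ)$, so it respects the splitting of shadows. Let $\sigma$ be the shadow of $F$. Since $O_{mN}$ maps onto $O_m$, Lemma \ref{lem:levelone} gives $c_{\sigma^\perp}(1,[0,u,0])=0$ for all $u\in O_m$. By (\ref{eq:pair}) the form $\sigma^\perp$ is orthogonal to $\sigma$. Hence $\sigma^\perp=0$.

\emph{(ii) implies (iii).} By Proposition \ref{prop:null}, applied to the subfamilies, the type $(\ell,n',v)$ is null for every $n'\mid n$. Taking $n'=1$ and using Lemma \ref{lem:abel} we get $\ell\in\fL$. Set $e:=(n,v)$. Taking $n'=e$ and using (\ref{eq:shift}) we get $\ell\langle e\rangle\in\fL$. In particular $me\leq78$.

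Suppose that $h\nmid24$. Then $h$ has a divisor $h'$ that is $9$, $16$ or a prime greater than $3$. Taking $n'=eh'$ and using (\ref{eq:shift}), we find that $(\ell\langle e\rangle,h',v/e)$ is null. This contradicts Proposition \ref{prop:24}. So $h\mid24$, and $\Gamma$ has genus zero by Lemma \ref{lem:abel}. Moreover $mn=meh\leq78\cdot24=1872$.

\emph{(iii) implies (i) and (ii).} The group $\Gamma$ lies in the image of $\GL_2^+(\QQ)$, which preserves the field of congruence modular functions with algebraic coefficients. So $T$ may be chosen in this field, and then its values $T(\tau_X)$ are algebraic. By Theorem \ref{thm:three} the generic coefficients of $\phi_1$ are algebraic. The proof of that theorem also shows that $\phi_1$ has theta type.

For general $k$ set $n':=n/(n,k)$ and $k':=k/(n,k)$. Then $(\phi_{kj})_{j\bmod n'}$ has type $(\ell,n',vk'^2)$. We have $vk'^2\equiv v\bmod n'$, because $k'$ is a unit modulo $n'$ and $h\mid24$. By Lemma \ref{lem:descent} the preceding paragraph applies to this family, and hence to $\phi_k$.
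\end{proof}

\section{Optimal Moonshine}\label{sec:grp}

Character values are algebraic. So each family $(\phi_{g^k})$ that is assumed to be optimal satisfies all three conditions of Theorem \ref{thm:one}. We write $\phi$ and $C(D,r)$ for the form attached to the identity and its coefficients. Applying the theorem to the identity we get $\ell\in\fL$, and then $\phi=\phi^{(\ell)}$.

\subsection{Primes}

\begin{proof}[Proof of Theorem \ref{thm:two}(a)]
Let $p\geq5$, and let $g\in G$ have order $n=p$ or $n=p^2$. The order of its anomaly divides both $n$ and $24$, so $v=0$. By (\ref{eq:shift}) we get $\ell\langle n\rangle\in\fL$.

The only index in $\fL$ that is divisible by the square of a prime greater than $3$ is $25$. Since $m\geq2$, there is no element of order $p^2$.

For $n=p$ the symbol $\ell\langle p\rangle$ either has index divisible by $p^2$, or includes the involution $W_p$. From \cite[Table 1]{CD} we obtain the nine possibilities shown in Table \ref{tab}.

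\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
$\ell$&$p$&$\ell\langle p\rangle$&$(D,r)$&$C(D,r)$&$C_g(D,r)$\\\midrule
$2$&$5$&$10+5$&$(-7,1)$&$90$&$0$\\
$2$&$7$&$14+7$&$(-15,1)$&$462$&$0$\\
$2$&$11$&$22+11$&$(-15,1)$&$462$&$0$\\
$2$&$23$&$46+23$&$(-31,1)$&$4554$&$0$\\
$3$&$5$&$15+5$&$(-23,1)$&$110$&$0$\\
$3$&$11$&$33+11$&$(-23,1)$&$110$&$0$\\
$4$&$7$&$28+7$&$(-15,1)$&$14$&$0$\\
$6+3$&$5$&$30+3,5,15$&$(-23,1)$&$10$&$0$\\
$5$&$5$&$25$&$(-11,3)$&$8$&$-2$\\\bottomrule
\end{tabular}
\caption{Elements $g$ of prime order $p\geq5$.}\label{tab}
\end{table}

In each row $D$ is generic, so $C_g(D,r)$ is the same for every $g$ of order $p$. In the first eight rows $D$ is not a square modulo $p$. Then $L_{D,r}$ is empty, and $C_g(D,r)=0$ by Theorem \ref{thm:three}. The other entries are coefficients of umbral series, and are tabulated in \cite{MUM}.

Suppose that $G$ contains $(\ZZ/p\ZZ)^2$. Summing the virtual character $g\mapsto C_g(D,r)$ over this subgroup gives $C(D,r)\equiv C_g(D,r)\bmod p^2$. This fails in every row. So $G$ has no subgroup of order $p^2$, and the part of $|G|$ coprime to $6$ divides $N(\ell)$.

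Every sporadic group other than the five Mathieu groups has order divisible by $25$ or by a prime outside $\{2,3,5,7,11,23\}$. This gives the last claim.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{thm:two}(b)]
Since $\fL$ is finite we may fix $\ell$. By Theorem \ref{thm:one} only finitely many types occur. By Lemma \ref{lem:rigid} the type of $g$ determines $\phi_g$ up to a holomorphic Jacobi form of bounded level. By Serre--Stark these holomorphic forms lie in a finite-dimensional space $J$ of sums $\sum_r H_r\theta_{m,r}$, with the $H_r$ holomorphic modular forms, that has a basis with rational coefficients.

If $g\neq1$ then $(\phi_g-\phi)|\sm0{-1}10$ has polar part $-\cP_\ell$. So the differences $\phi_g-\phi$ lie in finitely many non-zero cosets of $J$, and this set of cosets can be chosen independently of $G$.

A rational vector space is not a finite union of proper subspaces. So there is an integral linear combination $\lambda$ of finitely many Fourier coefficients that vanishes on $J$, and on none of these cosets. Then $\chi(g):=\lambda(\phi_g)$ is a virtual character. Its values lie in a finite set independent of $G$, and $\chi(g)\neq\chi(1)$ for $g\neq1$.

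We finish with an argument of Blichfeldt \cite{Bli}. Let $S$ be the set of values of $\chi$ away from the identity. It is a Galois-stable set of algebraic integers, so $\prod_{s\in S}(\chi-s)$ is a virtual character. It vanishes away from the identity, so it is a multiple of the regular character. Hence $|G|$ divides the non-zero integer $\prod_{s\in S}(\chi(1)-s)$, which is bounded independently of $G$.
\end{proof}

\subsection{Simple Groups}

\begin{lem}\label{lem:81}
The group $E=(\ZZ/3\ZZ)^4$ has no optimal moonshine with $\ell=2$.
\end{lem}

\begin{proof}
Let $\psi_{n,v}$ be the member $\phi_1$ of an optimal family of type $(2,n,v)$, and let $x_{n,v}$ be its coefficient at $(D,r)=(-7,1)$. The symbols $6+3$ and $18+9$ lie in $\fL$, and $-7$ is not a square modulo $3$. So $x_{3,0}=x_{9,0}=0$ by Theorem \ref{thm:three}.

By (\ref{eq:mod}) and (\ref{eq:opt}), the forms $\sum_{v\bmod 3}\psi_{3,v}$ and $3\psi_{9,0}$ have the same polar parts at all cusps. Lemma \ref{lem:rigid} gives $x_{3,-1}=-x_{3,1}$. One of these two numbers is $6$, since the class $3B$ of $M_{24}$ has non-trivial anomaly and its series is
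\[
-2\eta(\tau)^3/\eta(3\tau)^2=q^{-1/8}(-2+6q+\cdots).
\]

Suppose now that $E$ has optimal moonshine. For $g\neq0$ we have $C_g(-7,1)=6\epsilon(g)$, where $\epsilon(g)=\epsilon(-g)\in\{0,\pm1\}$. Set $\epsilon(0):=0$. Since $C(-7,1)=90$, summing over a subgroup of order $9$ gives
\[
\epsilon(g)+\epsilon(g')+\epsilon(g+g')+\epsilon(g-g')\equiv0\bmod 3 .
\]
This also holds when $g$ and $g'$ are dependent. It is the parallelogram law, so $\epsilon$ is a quadratic form over $\FF_3$.

Diagonalizing, we find that $\sum_g\epsilon(g)$ is $\pm54$ in rank $1$, is $\pm18$ in rank $3$, and is $0$ in even rank. Hence $\sum_gC_g(-7,1)\equiv90\bmod27$. But this sum must be divisible by $81$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(c)]
By (a), the part of $|G|$ coprime to $6$ divides $5\cdot7\cdot11\cdot23$. According to the tables of \cite{Zav}, the only simple groups with this property and with order at least $|M_{24}|$ are $M_{24}$ and $\mathrm{PSU}_6(2)$. The order of $\mathrm{PSU}_6(2)$ is divisible by $77$, so (a) forces $\ell=2$. Its diagonal subgroup is $(\ZZ/3\ZZ)^4$, so Lemma \ref{lem:81} excludes it.
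\end{proof}

\end{document}
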